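# Approximately counting and sampling Pólya orbits is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given generators of a permutation group $G$ of degree $n$, how many $k$-colourings of its points are there up to symmetry, and can one pick one uniformly at random? Whether these tasks have efficient approximation algorithms has been open since work of Goldberg and Jerrum in 1992. We show that, for every fixed $k\ge2$, they do if and only if $\mathrm{NP}=\mathrm{RP}$. It is NP-hard to approximate the count even within a factor $2^{\varepsilon n}$, and even for 2-groups whose orbits on points have size at most 4. The same method applies to conjugacy classes and double cosets. For conjugacy classes, the proof turns the large-$q$ freezing of the Burnside process, found by Diaconis and Morton-Ferguson on the flag variety, into a reduction.

## 1. Introduction

Let $G\le S_n$ be given by generators. It acts on the words $[k]^n$ by permuting positions. If $c(g)$ is the number of cycles of $g$, including fixed points, the number of orbits is

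$$\operatorname{orb}_k(G)=\frac1{|G|}\sum_{g\in G}k^{c(g)}.$$

This is the cycle index polynomial of $G$ with every variable equal to $k$. Two basic questions of computational Pólya theory [Gol93, Jer93, Gol01] are:

1. Is there a fully polynomial randomized approximation scheme (FPRAS) for $\operatorname{orb}_k(G)$?
2. Can one sample an almost uniform orbit in polynomial time?

### Previous results

Exact evaluation is #P-hard. When $k$ is a fixed positive *non-integer*, there is no FPRAS unless $\mathrm{NP}=\mathrm{RP}$ [Gol93]. That theorem omits exactly the values of $k$ at which the polynomial counts orbits.

For integers $k\ge2$, the strongest result we know is due to Goldberg and Jerrum [GJ13]. They showed that approximation is at least as hard as #BIS, the problem of counting independent sets in bipartite graphs, and described this as a partial resolution of their 1992 question. Approximating #BIS is not known to be NP-hard. It is thought to have intermediate complexity [DGGJ04], and Liu and Yin [LY26] recently did it in time $\exp(\widetilde O(n^{1/3}))$.

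For sampling, Jerrum [Jer93] introduced the *Burnside process* of a group acting on a set. From a point $w$, choose $g$ uniformly in the stabilizer of $w$, then move to a uniform fixed point of $g$. The induced chain on orbits has uniform stationary distribution. Goldberg and Jerrum [GJ02] proved that it can mix slowly on words, which does not exclude other samplers.

### New results

To approximate $z$ within a factor $R$ is to output a number in $[z/R,Rz]$. To sample an orbit is to output any representative of it.

**Theorem 1.** *Fix an integer $k\ge2$ and a prime $p$. Restrict the input to $p$-groups $G\le S_n$ whose orbits on points have size at most $p^2$.*

*(a) For some $\varepsilon>0$, it is NP-hard to approximate $\operatorname{orb}_k(G)$ within a factor $2^{\varepsilon n}$.*

*(b) Fix $c>0$. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm samples an orbit of $G$ on $[k]^n$ within total variation distance $1-n^{-c}$ of uniform.*

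Since $1\le\operatorname{orb}_k(G)\le k^n$, part (a) is optimal up to the value of $\varepsilon$. For $p=2$ the groups have nilpotency class 2 and exponent 4.

**Corollary 2.** *For each fixed integer $k\ge2$, the following are equivalent:*

1. *$\operatorname{orb}_k$ has an FPRAS.*
2. *Orbits on $[k]^n$ can be sampled almost uniformly in polynomial time.*
3. *$\mathrm{NP}=\mathrm{RP}$.*

The Burnside process is also used to sample and count conjugacy classes [Rah20, DZ26]. Here Carnevale, Prosperi and Rossmann [CPR26], answering a question in [Ros21], recently proved that it is NP-hard to compute the degree in $q$ of the class number of a graphical group over $\mathbb F_q$. Using those groups over one fixed field, we obtain exponential inapproximability and hardness of sampling.

**Theorem 3.** *Fix a prime $p$. Both conclusions of Theorem 1 hold for counting and sampling the conjugacy classes of $G\le S_n$, even for $p$-groups of class 2 whose orbits on points have bounded size.*

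The map $(g,h)\mapsto gh^{-1}$ identifies the double cosets of the diagonal subgroup in $G\times G$ with the conjugacy classes of $G$. So the same conclusions hold for double cosets in permutation groups.

Our last result needs no complexity assumption.

**Theorem 4.** *In the setting of Theorem 1, and in that of Theorem 3, there is an infinite family of groups for which the Burnside process on orbits has mixing time $2^{\Theta(n)}$.*

### The idea and its sources

Diaconis and Morton-Ferguson [DMF25] study the unitriangular group acting on flags over $\mathbb F_q$. For large $q$, generic stabilizer elements dominate, and the Burnside process freezes into combinatorial cells. We use this mechanism in reverse for conjugation, and our construction on words behaves similarly. Given a graph, we design an action whose dominant cells encode its largest independent sets.

For conjugation, $q$ is again the size of a field. For words over a fixed alphabet, we have to manufacture both the parameter $q$ and a competition between cells.

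The competition is between two subgroups that also appear in the $\mathrm{GL}_3$ example of [DMF25]. There the slowest mode separates the cells of two flags with stabilizers $U_{s_1}=\{u_{12}=0\}$ and $U_{s_2}=\{u_{23}=0\}$. Let $U=U_3(\mathbb F_2)$ act on the four points of the affine plane. The groups
$$U,\qquad U_{s_1},\qquad U_{s_2},\qquad U_{s_1}\cap U_{s_2}$$
have $6,7,9,10$ orbits on 2-colourings, and

$$6\cdot10<7\cdot9. \tag{1}$$

Thus orbit counts are not log-supermodular in the group: these two subgroups repel each other. The weight enumerators of linear codes used in [GJ13] give only attractive interactions. We amplify (1) into the constraint that defines an independent set.

The amplification uses known techniques. Our "wires" are series extensions, and detecting a nonzero vector by many weakly weighted linear forms follows [GJ13]. The principle that a non-log-supermodular interaction together with adjustable fields gives hardness appears in [BDGJM13]. We make no attempt to optimize the constants, which are very large.

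## 2. Actions that model a graph

Let a finite group $G$ act on a finite set $X$. Write $X^g$ for the fixed set of $g$ and $G_w$ for the stabilizer of $w$. For $A\subseteq G$ put

$$Z(A)=\sum_{g\in A}|X^g|,\qquad \pi(A)=Z(A)/Z(G).$$

Each orbit accounts for exactly $|G|$ of the pairs $(g,w)$ with $gw=w$. Hence the number of orbits is $Z(G)/|G|$. Moreover, for a uniformly random such pair:

- the orbit of $w$ is uniform;
- $g$ has law $\pi$;
- given $w$, the element $g$ is uniform in $G_w$.

Let $H=(V,E)$ be a simple graph with $N$ vertices and independence number $\alpha$. For $S\subseteq V$, let $e(S)$ and $\kappa(S)$ be the numbers of edges and of components of the induced subgraph $H[S]$. Then

$$|S|-e(S)\le\kappa(S)\le\alpha, \tag{2}$$

the second inequality because one vertex from each component gives an independent set.

**Definition.** Let $q\ge2$. A *$q$-model of $H$* consists of an action of $G$ on $X$, homomorphisms $y_u$ ($u\in V$) from $G$ to abelian groups, and a number $C>0$, with the following properties. Writing $S(g)=\{u:y_u(g)\ne0\}$,

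- **(M1)** $Z\{g:S(g)\subseteq I\}\ge C\,2^{-N}q^{|I|}$ for every independent set $I$;
- **(M2)** $Z\{g:S(g)=S\}\le C\,2^{N}q^{\kappa(S)}$ for every $S\subseteq V$.

The set $S(g)$ is constant on conjugacy classes. So if $g$ is uniform in $G_w$, the law of $S(g)$ depends only on the orbit of $w$.

**Lemma 5 (freezing).** *In a $q$-model of $H$,*

$$C\,2^{-N}q^\alpha\le Z(G)\le C\,4^Nq^\alpha. \tag{3}$$

*If $\delta>0$ and $q^\delta\ge512$, then*

$$\pi\{g:\kappa(S(g))\le\alpha-\delta N\}\le64^{-N}. \tag{4}$$

*Proof.* The lower bound in (3) is (M1) for a maximum independent set. For the upper bound, sum (M2) over all $2^N$ sets and use (2). The same sum shows that the event in (4) has weight at most $C4^Nq^{\alpha-\delta N}$. Its probability is therefore at most $8^Nq^{-\delta N}\le64^{-N}$. ∎

## 3. A model on words

**Proposition 6.** *Fix integers $k,q\ge2$ and $\Delta\ge1$, and a prime $p$. Given a graph $H$ with all degrees in $\{1,\dots,\Delta\}$, one can construct in polynomial time a $p$-group $G$ of degree $n=\Theta(N)$, with orbits on points of size at most $p^2$, whose action on $[k]^n$ is a $q$-model of $H$. The numbers $C$ and $|G|$ and the map $g\mapsto S(g)$ are computable in polynomial time.*

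Here $|X^g|=k^{c(g)}$. This weight is multiplicative over disjoint invariant sets of points. We use two gadgets.

### 3.1 Wires

A *wire of length $r$* is the group $\mathbb F_p^r$ acting on $r$ disjoint copies of $\mathbb F_p$, where $h=(h_1,\dots,h_r)$ translates the $i$th copy by $h_i$. Put $\sigma(h)=\sum_i h_i$ and

$$f_r(a)=\sum_{h:\ \sigma(h)=a}k^{c(h)}\qquad(a\in\mathbb F_p).$$

**Lemma 7.** *The ratio $\rho_r=f_r(a)/f_r(0)$ is the same for all $a\ne0$. We have $\rho_1=k^{1-p}$, and $\rho_r$ increases strictly to $1$ as $r\to\infty$.*

*Proof.* Let $A=k^p-k$ and $B=A+pk$. A translation of $\mathbb F_p$ has $p$ cycles if it is trivial and one cycle otherwise. Hence

$$k^{c(h)}=\prod_{i=1}^r\bigl(A\,\mathbf 1[h_i=0]+k\bigr).$$

Expand the product. The term that takes $A$ from every factor contributes $A^r\mathbf 1[a=0]$ to $f_r(a)$. Every other term leaves some $h_i$ free, so it contributes equally to all $a$. Since $\sum_af_r(a)=B^r$,

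$$f_r(a)=A^r\mathbf 1[a=0]+\frac{B^r-A^r}{p},\qquad 
\rho_r=\frac{1-(A/B)^r}{1+(p-1)(A/B)^r}.$$

The claims follow from $0<A<B$, $f_1(0)=k^p$ and $f_1(1)=k$. ∎

**Lemma 8.** *For every integer $L\ge1$ and real $0<T<1$, there are integers $r,j\ge1$ with*

$$T/2\le\rho_r^{\,j(p-1)p^{L-1}}\le T.$$

*Proof.* Choose $r$ so that $\lambda=\rho_r^{(p-1)p^{L-1}}$ lies in $[1/2,1)$. Take the least $j\ge1$ with $\lambda^j\le T$. Then $\lambda^{j-1}>T$, so $\lambda^j\ge T/2$. ∎

### 3.2 Two subgroups that repel

Let $W=C_p\wr C_p$ be the group of permutations of $\mathbb F_p^2$ of the form

$$g:(\xi,\zeta)\mapsto(\xi+h_\zeta,\ \zeta+b),\qquad h=(h_\zeta)_{\zeta\in\mathbb F_p}\in\mathbb F_p^{\,p},\quad b\in\mathbb F_p.$$

Both $a(g)=\sum_\zeta h_\zeta$ and $b(g)=b$ are homomorphisms $W\to\mathbb F_p$. Define

$$W_{11}=W,\qquad W_{01}=\ker a,\qquad W_{10}=\ker b,\qquad W_{00}=\ker a\cap\ker b,$$

and put $M_{ss'}=\sum_{g\in W_{ss'}}k^{c(g)}$. For $p=2$ these are the four groups in (1).

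**Lemma 9.** *We have*

$$\mu:=\frac{M_{10}M_{01}}{M_{00}^2}>1,\qquad 
\theta:=\frac{M_{00}M_{11}}{M_{10}M_{01}}<1.$$

*Proof.* The first inequality holds because $W_{00}$ is a proper subgroup of both $W_{10}$ and $W_{01}$.

For the second, let $F(a,b)$ be the sum of $k^{c(g)}$ over the $p^{p-1}$ elements with $a(g)=a$ and $b(g)=b$. The subgroup $\ker b$ is a wire of length $p$, so $F(a,0)=f_p(a)$.

Suppose $b\ne0$. Every cycle of $g$ meets the line $\zeta=0$, and the first-return map to that line is translation by $a$. So $g$ has $p$ cycles if $a=0$ and one cycle otherwise. Thus $F(a,b)=p^{p-1}f_1(a)$.

In particular, $F$ depends only on which of its arguments vanish. Therefore

$$
\begin{pmatrix}M_{00}&M_{01}\\M_{10}&M_{11}\end{pmatrix}
=\begin{pmatrix}1&0\\1&p-1\end{pmatrix}
\begin{pmatrix}F(0,0)&F(0,1)\\F(1,0)&F(1,1)\end{pmatrix}
\begin{pmatrix}1&1\\0&p-1\end{pmatrix}.
$$

Taking determinants and applying Lemma 7 gives

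$$M_{00}M_{11}-M_{10}M_{01}=(p-1)^2F(0,0)F(0,1)\,(\rho_1-\rho_p)<0.\qquad∎$$

By the definitions of $\mu$ and $\theta$,

$$M_{ss'}M_{s's}=M_{00}^2\,\mu^{s+s'}\theta^{2ss'}\qquad(s,s'\in\{0,1\}). \tag{5}$$

### 3.3 Proof of Proposition 6

**Constants.** By Lemma 9, choose an integer $t\ge1$ with

$$\theta^{2t}\le1/q,\qquad \mu^t>2q. \tag{6}$$

For $1\le d\le\Delta$ let $L_d=2td$. Lemma 8, with $T=2q\mu^{-td}<1$, gives $r_d$ and $j_d$ such that

$$\eta_d:=\rho_{r_d}^{\,j_d(p-1)p^{L_d-1}}\quad\text{satisfies}\quad q\le\eta_d\,\mu^{td}\le2q. \tag{7}$$

Note that $\eta_d<1$. None of these constants depends on $H$.

**The group.** Write $d(u)$ for the degree of $u$. Replace each edge $uv$ by $t$ arcs from $u$ to $v$ and $t$ arcs from $v$ to $u$. Then $u$ is incident to $L_{d(u)}$ arcs. Give each arc $e$ its own copy of $W$, acting on its own $p^2$ points.

For a tuple $(g_e)$ of elements of these copies, define $y_u\in\mathbb F_p^{L_{d(u)}}$, with one coordinate for each arc at $u$, by

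$$(y_u)_e=\begin{cases}a(g_e)&\text{if $e$ leaves $u$},\\ b(g_e)&\text{if $e$ enters $u$}.\end{cases}$$

For each vertex $u$ and each linear form $\ell$ on $\mathbb F_p^{L_{d(u)}}$, add $j_{d(u)}$ wires of length $r_{d(u)}$, each on new points. Label these wires $(u,\ell)$.

Let $G$ consist of all tuples $((g_e),(h_\omega))$, indexed by arcs $e$ and wires $\omega$, such that

$$\sigma(h_\omega)=\ell(y_u)\qquad\text{whenever $\omega$ has label }(u,\ell). \tag{8}$$

Both sides of (8) are homomorphisms on the direct product of all the gadget groups. So $G$ is a subgroup of that product. It is a $p$-group of degree $\Theta(N)$, and its orbits on points have size at most $p^2$.

The projection of $G$ to $\prod_eW$ is onto, and its kernel is the product of the groups $\ker\sigma$ over all wires. This determines $|G|$. To get generators, take a basis of each $\ker\sigma$, and lift generators of each copy of $W$ by setting $h_\omega=(\ell(y_u),0,\dots,0)$. Each $y_u$ is a homomorphism on $G$ and is easily read off from a permutation.

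**Summing over the wires.** Fix $(g_e)$, and sum the weights of the wires over all solutions of (8). A wire labelled $(u,\ell)$ contributes the factor $f_{r_{d(u)}}(\ell(y_u))$.

If $y_u=0$, all forms vanish at $y_u$. Otherwise exactly $(p-1)p^{L_{d(u)}-1}$ forms do not vanish. So the wires together contribute

$$C_0\prod_{u:\,y_u\ne0}\eta_{d(u)},$$

where $C_0$ is the product of $f_r(0)$ over all wires, $r$ being the length of the wire.

Let $Y(S)$ be the sum of $\prod_ek^{c(g_e)}$ over the tuples $(g_e)$ with $\{u:y_u\ne0\}=S$. We have shown that

$$Z\{g:S(g)=S\}=C_0\,Y(S)\prod_{u\in S}\eta_{d(u)}. \tag{9}$$

**Summing over the arcs.** Let $s_u=\mathbf 1[u\in S]$. The condition that $y_u=0$ for all $u\notin S$ says exactly that $g_e\in W_{s_us_v}$ for each arc $e$ from $u$ to $v$. These are separate conditions on separate factors. By (5),

$$
\sum_{S'\subseteq S}Y(S')=\prod_{uv\in E}(M_{s_us_v}M_{s_vs_u})^t
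=M_{00}^{2t|E|}\,\theta^{2te(S)}\prod_{u\in S}\mu^{td(u)}. \tag{10}
$$

Put $C=C_0M_{00}^{2t|E|}$, an integer computable in polynomial time.

For (M2), bound $Y(S)$ by (10). Then (9), (6), (7) and (2) give

$$Z\{g:S(g)=S\}\le C\,(2q)^{|S|}q^{-e(S)}\le C\,2^Nq^{\kappa(S)}.$$

For (M1), let $I$ be independent, so that $e(I)=0$. Since every $\eta_d<1$,

$$Z\{g:S(g)\subseteq I\}\ge C_0\prod_{u\in I}\eta_{d(u)}\sum_{S'\subseteq I}Y(S')
=C\prod_{u\in I}\eta_{d(u)}\mu^{td(u)}\ge Cq^{|I|}.\qquad∎$$

## 4. A model by conjugation

**Proposition 10.** *Fix a power $q$ of a prime $p$, and fix $\Delta$. Given a graph $H$ of maximum degree at most $\Delta$, one can construct in polynomial time a $p$-group $G$ of class 2 and degree $n=\Theta(N)$, with orbits on points of size $q^2$, whose conjugation action on itself is a $q$-model of $H$. Again $C$, $|G|$ and $g\mapsto S(g)$ are computable in polynomial time.*

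*Proof.* Form a graph $\Gamma$ by attaching a new leaf $u^*$ to each vertex $u$ of $H$. Orient its $m=|E|+N$ edges arbitrarily. We use the graphical group of $\Gamma$; the count below is a variant of the one in [Ros21].

Give each edge of $\Gamma$ a copy of $\mathbb F_q^2$. A pair $(y,z)\in\mathbb F_q^{V(\Gamma)}\times\mathbb F_q^{E(\Gamma)}$ acts on the copy belonging to $e=(u,v)$ by

$$(\xi,\zeta)\mapsto(\xi+y_u\zeta+z_e,\ \zeta+y_v).$$

When $(y,z)$ is composed with $(y',z')$, the vertex coordinates add, and the coordinate at $e$ becomes $z_e+z'_e+y_uy'_v$. These permutations therefore form a group $G$ of class 2, order $q^{2N+m}$ and degree $q^2m$. It is generated by $\mathbb F_p$-bases of the individual coordinates. Two elements commute if and only if

$$y_uy'_v=y'_uy_v\qquad\text{for every edge $uv$ of }\Gamma. \tag{11}$$

Take the coordinates $y_u$, $u\in V$, as the homomorphisms, and put $C=q^{2m+2N}$. The weight $Z$ counts commuting pairs. The coordinates $z,z'$ contribute $q^{2m}$, so it remains to count solutions of (11).

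For (M1), let $I$ be independent.

- For $u\in V\setminus I$, set $y_u=y'_u=0$ and choose $y_{u^*},y'_{u^*}$ freely.
- For $u\in I$, choose $y_u\ne0$, choose $y'_u,y_{u^*}$ freely, and solve the leaf equation for $y'_{u^*}$.

Every edge of $H$ has an endpoint outside $I$, so (11) holds. This gives $q^{2N}(q-1)^{|I|}\ge q^{2N}2^{-N}q^{|I|}$ solutions.

For (M2), suppose $\{u\in V:y_u\ne0\}=S$.

- For each $u\in S$ there are at most $q^2$ choices of $(y_u,y_{u^*})$.
- By (11), the ratio $y'_u/y_u$ is constant on each component of $H[S]$. There are $q^{\kappa(S)}$ choices of these ratios, and they determine $y'_u$ and $y'_{u^*}$ for all $u\in S$.
- For each $u\in V\setminus S$, the leaf equation reads $y'_uy_{u^*}=0$. This leaves at most $2q^2$ choices of $(y'_u,y_{u^*},y'_{u^*})$.

The total is at most $2^Nq^{2N+\kappa(S)}$. ∎

## 5. Hardness

We use three standard results.

**(F1) Gap independent set** (the PCP theorem [ALMSS98] with [PY91]). There are constants $\Delta$ and $\delta>0$ for which the following is NP-hard. Given an $N$-vertex graph of maximum degree at most $\Delta$ and an integer $K$, distinguish $\alpha\ge K$ ("yes") from $\alpha\le K-\delta N$ ("no"). We may assume that there are no isolated vertices, by deleting them and lowering $K$, and that $0\le K\le N$.

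**(F2) Permutation group algorithms** [FHL80]. Given generators, one can in polynomial time test membership, compute the order and draw a uniform element. (With fair coins the draw has exponentially small error, which is harmless below.) One can also find generators for every term of a subgroup chain of polynomial length, provided that successive indices are polynomially bounded and membership in each term is testable in polynomial time.

**(F3) Counting with an NP oracle** [JVV86]. The witnesses of any NP relation can be approximately counted and almost uniformly sampled in randomized polynomial time with an NP oracle.

### Proof of Theorems 1 and 3

Take $\Delta,\delta$ from (F1), and fix a power $q$ of $p$ with $q^\delta\ge512$. Given $(H,K)$, build a $q$-model of $H$. Use Proposition 6 for Theorem 1 and Proposition 10 for Theorem 3. In both cases $n\le DN$ for a constant $D$.

**Counting.** By (3),

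$$
\text{yes}\ \Longrightarrow\ Z(G)\ge Cq^K2^{-N},\qquad\qquad
\text{no}\ \Longrightarrow\ Z(G)\le Cq^K128^{-N}.
$$

Let $\varepsilon=2/D$, so that $2^{\varepsilon n}\le4^N$. Take an estimate of the number of orbits within a factor $2^{\varepsilon n}$ and multiply it by $|G|$. The result is at least $Cq^K8^{-N}$ in the yes case and at most $Cq^K32^{-N}$ in the no case. Since $Cq^K$ is computable in polynomial time, this decides (F1).

**Sampling.** First, we can sample uniformly from $G_w$ for any $w\in X$. List the orbits of $G$ on points as $\Omega_1,\Omega_2,\dots$. Let $G^{(i)}$ consist of the elements that fix the restriction of $w$ to $\Omega_1\cup\dots\cup\Omega_i$. For conjugation, this means that they commute with $w$ on that set. The chain runs from $G^{(0)}=G$ to $G_w$, and membership in each term is easy to test. The index $[G^{(i-1)}:G^{(i)}]$ is at most $|\Omega_i|!$, which is bounded. So (F2) applies.

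Now suppose that a sampler as in (b) exists. Run it to obtain $w$, draw $g$ uniformly from $G_w$, and accept if

$$\kappa(S(g))>K-\delta N.$$

By (2), a no instance is never accepted.

Consider a yes instance. The acceptance probability given $w$ depends only on the orbit of $w$. For a uniform orbit it averages at least $1-64^{-N}$, by (4). With the supposed sampler we therefore accept with probability at least $n^{-c}-64^{-N}$, which exceeds $n^{-c}/2$ for large $N$.

Repeat the test $O(n^c)$ times, and solve small instances directly. This decides (F1) in polynomial time with one-sided error, so $\mathrm{NP}=\mathrm{RP}$. ∎

### Proof of Corollary 2

An FPRAS gives $\mathrm{NP}\subseteq\mathrm{BPP}$ by Theorem 1(a), and hence $\mathrm{NP}=\mathrm{RP}$. A sampler gives $\mathrm{NP}=\mathrm{RP}$ by Theorem 1(b).

Conversely, by (F2) the pairs $(g,w)\in G\times[k]^n$ with $gw=w$ are the witnesses of an NP relation. If $\mathrm{NP}=\mathrm{RP}$, the oracle in (F3) can be simulated with negligible error. Dividing the approximate number of pairs by $|G|$ gives an FPRAS. The word in an almost uniform pair represents an almost uniform orbit. ∎

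## 6. Proof of Theorem 4

Let $\tau$ be the least time at which the chain on orbits is within total variation distance $1/4$ of uniform from every start.

**Upper bound.** Each step selects the identity with probability at least $1/|G|$, after which the next state is independent of the past. Hence $\tau\le2|G|$. Our groups have bounded orbits on points, so $|G|=2^{O(n)}$.

**The graphs.** There is a constant $\gamma>0$ and there are arbitrarily large simple cubic bipartite graphs $H$ in which every set $T$ of at most $N/2$ vertices has at least $\gamma|T|$ edges leaving it. The bipartite Ramanujan graphs of [MSS15] are examples. Let $V_1,V_2$ be the two sides, so that $\alpha=|V_1|=|V_2|=N/2$. Choose $\delta>0$ with $(6+3/\gamma)\delta\le1/10$.

*Claim.* If $\kappa(S)>N/2-\delta N$, then $|S\triangle V_i|\le N/10$ for some $i$.

To prove this, let $S'$ be the set of non-isolated vertices of $H[S]$. A component with one vertex meets three edges of $H$. A component with $s\ge2$ vertices meets at least $3+s/2$ edges: it meets five if $s=2$, and at least $3s/2$ if $s\ge3$. No edge meets two components. Hence $3N/2\ge3\kappa(S)+|S'|/2$, which gives $|S'|<6\delta N$.

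Form an independent set $I$ by taking one vertex from each component. Then $|S\setminus I|<6\delta N$. The number of edges with no endpoint in $I$ is $3N/2-3\kappa(S)<3\delta N$.

The sets $I\triangle V_1$ and $I\triangle V_2$ are complementary, and an edge between them has no endpoint in $I$. By expansion, one of them has fewer than $3\delta N/\gamma$ vertices. This proves the claim.

**Two cells.** Fix a power $q$ of $p$ with $q^\delta\ge512$, and take either of our $q$-models of $H$. Put

$$A_i=\{g:|S(g)\triangle V_i|\le N/10\},\qquad B=G\setminus(A_1\cup A_2).$$

These three sets are disjoint unions of conjugacy classes. By the claim and (4), $\pi(B)\le64^{-N}$.

By (M1) and (3), the event $S(g)\subseteq V_i$ has probability at least $8^{-N}$. It is disjoint from $A_{3-i}$, so

$$\pi(A_i)\ge8^{-N}-64^{-N}\ge\tfrac12\,8^{-N}.$$

Relabel so that $\pi(A_1)\le1/2$.

Suppose $g\in A_1$ and $g'\in A_2$. Since each $y_u$ is a homomorphism, $S(gg')\supseteq S(g)\triangle S(g')$, and the latter set has at least $4N/5$ elements. Every $h\in A_1\cup A_2$ has $|S(h)|\le3N/5$. Hence

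$$A_1A_2\subseteq B. \tag{12}$$

**The bottleneck.** Run the stationary process $g_0,w_0,g_1,w_1,\dots$, where $g_0\sim\pi$, $w_i$ is uniform in $X^{g_i}$, and $g_{i+1}$ is uniform in $G_{w_i}$.

Given $w_i$, the elements $g_i$ and $g_{i+1}$ are independent and uniform in $G_{w_i}$. Their product is then uniform in $G_{w_i}$ too, so $g_ig_{i+1}\sim\pi$. By (12),

$$\Pr[g_i\in A_1,\ g_{i+1}\notin A_1]\le\Pr[g_{i+1}\in B]+\Pr[g_ig_{i+1}\in B]\le2\cdot64^{-N}.$$

On the other hand, conditional on $g_0\in A_1$, the orbit of $w_\tau$ is within distance $1/4$ of uniform. So $g_{\tau+1}\notin A_1$ with conditional probability at least $1-\pi(A_1)-1/4\ge1/4$. A union bound over the steps gives

$$\tfrac14\pi(A_1)\le2(\tau+1)\,64^{-N}.$$

Thus $\tau+1\ge8^N/16=2^{\Omega(n)}$. ∎

## 7. What remains

Our proof needs nonabelian groups. It does not settle #BIS, or orbit counting restricted to abelian groups.

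The orbit size $p^2$ in Theorem 1 is the smallest at which a $p$-group can be nonabelian. Below that size, suppose $G$ has $m$ orbits of size $p$ and no fixed points. Let $G_{(T)}$ be the subgroup acting trivially on the orbits indexed by $T\subseteq[m]$. Then

$$\sum_{g\in G}k^{c(g)}=k^m\sum_{T\subseteq[m]}(k^{p-1}-1)^{|T|}\,|G_{(T)}|.$$

The summand is log-supermodular in $T$, because $G_{(T)}\cap G_{(T')}=G_{(T\cup T')}$ and $G_{(T)}G_{(T')}\subseteq G_{(T\cap T')}$. So the $\exp(\widetilde O(n^{1/3}))$-time algorithm of [LY26, Theorem 1.2] applies to these groups. Lemma 9 shows how log-supermodularity fails at orbit size $p^2$.

## References

- **[ALMSS98]** S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM* 45 (1998).
- **[BDGJM13]** A. Bulatov, M. Dyer, L. A. Goldberg, M. Jerrum, C. McQuillan. The expressibility of functions on the Boolean domain, with applications to counting CSPs. *J. ACM* 60 (2013).
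- **[CPR26]** A. Carnevale, L. Prosperi, T. Rossmann. On the degree of the class-counting polynomial of a graph. arXiv:2612.16653.
- **[DGGJ04]** M. Dyer, L. A. Goldberg, C. Greenhill, M. Jerrum. The relative complexity of approximate counting problems. *Algorithmica* 38 (2004).
- **[DMF25]** P. Diaconis, C. Morton-Ferguson. Markov chains on Weyl groups from the geometry of the flag variety. arXiv:2510.02285.
- **[DZ26]** P. Diaconis, C. Zhong. Counting the number of group orbits by marrying the Burnside process with importance sampling. *Adv. Appl. Math.* 172 (2026).
- **[FHL80]** M. Furst, J. Hopcroft, E. Luks. Polynomial-time algorithms for permutation groups. *FOCS* 1980.
- **[Gol93]** L. A. Goldberg. Automating Pólya theory: the computational complexity of the cycle index polynomial. *Inform. and Comput.* 105 (1993).
- **[Gol01]** L. A. Goldberg. Computation in permutation groups: counting and randomly sampling orbits. *Surveys in Combinatorics 2001*, Cambridge University Press.
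- **[GJ02]** L. A. Goldberg, M. Jerrum. The "Burnside process" converges slowly. *Combin. Probab. Comput.* 11 (2002).
- **[GJ13]** L. A. Goldberg, M. Jerrum. Approximating the Tutte polynomial of a binary matroid and other related combinatorial polynomials. *J. Comput. System Sci.* 79 (2013). arXiv:1006.5234.
- **[Jer93]** M. Jerrum. Uniform sampling modulo a group of symmetries using Markov chain simulation. *Expanding Graphs*, DIMACS Series 10, AMS, 1993.
- **[JVV86]** M. Jerrum, L. Valiant, V. Vazirani. Random generation of combinatorial structures from a uniform distribution. *Theoret. Comput. Sci.* 43 (1986).
- **[LY26]** J. Liu, Y. Yin. Approximating #BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657.
- **[MSS15]** A. Marcus, D. Spielman, N. Srivastava. Interlacing families I: bipartite Ramanujan graphs of all degrees. *Ann. of Math.* 182 (2015).
- **[PY91]** C. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. System Sci.* 43 (1991).
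- **[Rah20]** J. Rahmani. Mixing times for the commuting chain on CA groups. arXiv:2003.04432.
- **[Ros21]** T. Rossmann. Enumerating conjugacy classes of graphical groups over finite fields. arXiv:2107.05564.
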